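\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\bP}{\bar{\mathbb{P}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\tildeO}{\widetilde{O}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\KL}[2]{D\!\left(#1\,\middle\|\,#2\right)}
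\allowdisplaybreaks

\title{\Large Four-Cycle Counting in Graph Streams\\ with Optimal Dependence on the Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how the space needed for four-cycle counting in arbitrary order graph streams depends on the accuracy.
For a graph with $m$ edges and $T$ four-cycles, we compute a $(1\pm\eps)$-approximation in three passes with $O\big(\frac{m}{\sqrt T}(\eps^{-2}+\eps^{-1}\log^2T)\big)$ words; two passes cost an extra $\log T$ in the first term.
This improves upon the 3-pass algorithm of L\"uderssen, Neumann and Peng, whose overhead over $m/\sqrt T$ is at least $\eps^{-7}\log^{21}T$.
We prove that the factor $\eps^{-2}$ is necessary.
When $\eps$ and $\sqrt T/m$ are polylogarithmically small, our bounds are tight up to a constant factor: $P$ passes need $\Theta(m/(P\eps^2\sqrt T))$ bits, for $2\log^*n+2\le P\le\log n$ and $\eps\ge T^{-1/4}$.
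For constant $P$, an additional iterated logarithm is necessary and sufficient.
\end{abstract}

\section{Introduction}
Estimating the number of copies of a small pattern graph is one of the oldest problems in the \emph{graph streaming model}~\cite{BKS02}.
In this model an algorithm reads the edges of a graph in adversarial order, a small number of times, with far less memory than the graph occupies.
Three quantities govern its space: the number $m$ of edges, the number $T$ of copies of the pattern, and the relative error $\eps$ that it is allowed.

This paper is about four-cycles, for which the dependence on the first two quantities was settled recently.
McGregor and Vorotnikova~\cite{MV20} gave a 3-pass algorithm with space\footnote{The notation $\tildeO(\cdot)$ suppresses factors polynomial in $\log n$ and $1/\eps$, where $n$ is the number of nodes.} $\tildeO(m/T^{1/4})$ and a multi-pass lower bound of $\Omega(m/\sqrt T)$.
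Vorotnikova~\cite{Vor20} improved the upper bound to $\tildeO(m/T^{1/3})$.
L\"uderssen, Neumann and Peng~\cite{LNP26} then reached $\tildeO(m/\sqrt T)$, again in three passes.

The dependence on $\eps$ remained open, and the gap is polynomial.
The lower bound does not involve $\eps$ at all.
The algorithm of~\cite{LNP26} keeps an edge in its main sample with probability of order $\eps^{-7}\log^{21}T/\sqrt T$, and its heaviness oracles sample at still higher rates.
In particular, it stores the whole graph as soon as $\eps\le T^{-1/14}$.

\paragraph{Our contributions.}
We show that the correct factor is $\eps^{-2}$, so that the threshold for sublinear space is $\eps\approx T^{-1/4}$.
As in~\cite{LNP26}, the algorithms are given $T$ up to a constant factor.
They succeed with probability $2/3$, and the median of $O(\log n)$ copies succeeds with high probability.
Our main algorithmic result has no logarithmic factor in its leading term.

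\begin{theorem}\label{thm:main}
There is a 3-pass algorithm that computes a $(1\pm\eps)$-approximation of the number of four-cycles in an arbitrary order stream, with or without deletions, using
\[
O\left(\frac{m}{\eps^2\sqrt T}+\frac{m\log^2T}{\eps\sqrt T}\right)\quad\text{words.}
\]
\end{theorem}

For $\eps\le1/\log^2T$ this is $O(m/(\eps^2\sqrt T))$ words.
At the price of a factor $\log T$ in the first term, two passes suffice (Theorem~\ref{thm:two}).
With more passes, the word size disappears from the leading term as well.
Below, $\log^{(r)}$ is the $r$-fold iterated logarithm, which we never let drop below~$1$.

\begin{theorem}\label{thm:bits}
For $4\le P\le\log n$, there is a $P$-pass algorithm that computes a $(1\pm\eps)$-approximation of the number of four-cycles in an arbitrary order insertion-only stream using
\[
O\left(\frac{m}{\eps^2\sqrt T}\cdot\frac{\log^{(\lfloor P/2\rfloor-1)}n}{P}\right)+\left(\frac{m}{\eps\sqrt T}+\frac1{\eps^2}\right)\polylog n\quad\text{bits.}
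\]
\end{theorem}

The factor $\eps^{-2}$, the factor $1/P$ and an iterated logarithm all appear in our lower bound.

\begin{theorem}\label{thm:lower}
There is a constant $c_0>0$ such that the following holds for all $P\ge1$, $\eps\le c_0$ and $1/c_0\le T_0\le c_0m^2$.
Suppose that a $P$-pass algorithm computes a $(1\pm\eps)$-approximation of $T$, with probability $2/3$, on every insertion-only stream with $m^2$ nodes, at most $m$ edges and $T_0\le T\le2T_0$.
Then it uses
\[
\Omega\left(\min\left\{m,\frac{m}{\eps^2\sqrt{T_0}}\right\}\cdot\frac{\log^{(2P+1)}(m/\sqrt{T_0})}{P}\right)\quad\text{bits.}
\]
\end{theorem}

Hence, for every constant number $P\ge2$ of passes and throughout this range of parameters, the space complexity is $\min\{m,m/(\eps^2\sqrt T)\}$ up to a factor $O(\log^3n)$ that does not depend on $\eps$.
For small $\eps$, Theorems~\ref{thm:bits} and~\ref{thm:lower} give much more.

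\begin{corollary}\label{cor:tight}
There is a constant $c_1$ such that the following holds for insertion-only streams with $n=m^2$ nodes and at most $m$ edges, where $m$ is large, $T^{-1/4}\le\eps\le\log^{-c_1}n$ and $T\le m^2/\log^{c_1}n$.
If $2\log^*n+2\le P\le\log n$, then the $P$-pass space complexity of $(1\pm\eps)$-approximate four-cycle counting is $\Theta(m/(P\eps^2\sqrt T))$ bits.
If $P$ is constant, then it is $\omega(m/(\eps^2\sqrt T))$ bits.
\end{corollary}

We do not obtain such a sharp result for all $\eps$.
For constant $\eps$, Theorem~\ref{thm:main} uses $O(m\log^2T/\sqrt T)$ words, and we do not know whether the factor $\log^2T$ can be removed.

\paragraph{Technical contributions.}
The algorithms of~\cite{MV20,Vor20,LNP26} control the variance by finding the substructures that lie in many four-cycles and treating them separately.
In~\cite{LNP26}, the nested oracles that do this raise the dependence on $\eps$ at every layer.
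We keep the node sampling of~\cite{LNP26}, but use no heaviness oracles.
Each sampled four-cycle instead receives an explicit, possibly negative, weight.
The weights are chosen so that the errors caused by single nodes, by opposite node pairs and by edges cancel \emph{identically}, in every graph.
The main remaining error is due to wedges and has a closed form.
We estimate this error itself and subtract it, which removes the logarithm from the leading term.

Several ingredients come from other areas.
Our weights adapt the combination technique for sparse grids~\cite{Smo63,GSZ92}, which is used for sampling in multi-index Monte Carlo~\cite{HNT16}, and the error analysis is a Hoeffding decomposition~\cite{Hoe48}.
Theorem~\ref{thm:bits} uses alternating filters of the kind known from sparse set disjointness and intersection~\cite{HW07,ST13,BCKWY14}.
The lower bound follows the approach to correlation testing of Xiang and Kim~\cite{XK13} and of Hadar, Liu, Polyanskiy and Shayevitz~\cite{HLPS19}.
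Its closest predecessor is the work of Liu~\cite{Liu23}, who determined the communication needed to estimate the correlation of sparse bits, both with one message and with an unbounded number of rounds.
The version of Theorem~\ref{thm:lower} without the iterated logarithm can be derived from his bounds.
We give a self-contained proof that also captures the dependence on the number of rounds.

\paragraph{Other related work.}
Known lower bounds exclude a single-pass algorithm with space $\tildeO(m/\sqrt T)$; see the discussion in~\cite{LNP26}.
One pass does suffice in graphs of small maximum degree~\cite{KKP18}, and there is a 2-pass algorithm with space $\tildeO(\kappa m/\sqrt T)$ for graphs of degeneracy $\kappa$~\cite{LNP26b}.
Sampling nodes at many rates simultaneously goes back at least to the triangle counting algorithm of Kallaugher and Price~\cite{KP17}.
The dependence on $\eps$ has also been studied for one-way summaries of set intersections~\cite{PSW14}, for the second frequency moment~\cite{GZ26}, and for single-pass triangle counting~\cite{SY26}.

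\paragraph{Outline of our paper.}
Section~\ref{sec:prelim} fixes the notation.
Sections~\ref{sec:overview} and~\ref{sec:strategy} explain the algorithm and the proofs informally.
Section~\ref{sec:two} analyzes the 2-pass estimator on which the other algorithms are built.
Sections~\ref{sec:three}, \ref{sec:bits} and~\ref{sec:lower} prove Theorems~\ref{thm:main}, \ref{thm:bits} and~\ref{thm:lower}, respectively.

\section{Preliminaries}\label{sec:prelim}
The input is a simple graph $G=(V,E)$ with $V=\{1,\dots,n\}$, $m$ edges and $T\ge1$ four-cycles, not necessarily induced.
If the stream contains deletions, then $G$ is the final graph.
The algorithms receive $n$, $\eps\in(0,1/2]$, $m$ (or an upper bound, which then replaces $m$), and a number $T_0\ge1$ with $T_0\le T\le\alpha T_0$ for a known constant $\alpha$.
The order of the stream may change between passes.
A word has $O(\log n)$ bits, and we do not restrict the running time.
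An algorithm that is about to exceed its space bound stops, and we count this as a failure.

We write $\log x$ for $\max\{1,\log_2x\}$, $\log^{(r)}$ for its $r$-fold iterate, and $\log^*x$ for the least $r$ with $\log^{(r)}x=1$.
By induction on $r$, if $1\le x\le8x'$ and $x'\ge1$, then $\log^{(r)}x\le8\log^{(r)}x'$.

We write $(a,b,c,d)$ for the four-cycle with edges $ab,bc,cd,da$.
A \emph{wedge} is a path with two edges, and an \emph{arc} is an ordered pair of distinct nodes.
For $a\neq c$, let $N(a,c)$ be the set of common neighbors of $a$ and $c$.
Following~\cite{LNP26}, we call $K_{2,\omega}$ an \emph{onion} and $\omega_{ac}=|N(a,c)|$ the \emph{onion width} of the pair.
A wedge with endpoints $a,c$ lies in $\omega_{ac}-1$ four-cycles.
Every four-cycle has two opposite pairs, so $\sum_{a<c}\binom{\omega_{ac}}2=2T$, and hence
\begin{equation}\label{eq:onions}
\sum_{(a,c):\ \omega_{ac}\ge2}\omega_{ac}^2\le16T,
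\end{equation}
where the sum is over ordered pairs.

To handle deletions we use a standard fact.
By Newton's identities, a subset of $\{1,\dots,n^2\}$ with at most $s\le n^2$ elements is determined by its size and its first $s$ power sums modulo a prime larger than $n^2$.
Thus the set of all edges or arcs of $G$ that satisfy a condition fixed before the pass can be collected in $O(s)$ words, provided that it has at most $s$ elements.

\section{Sampling Paradigms and Algorithmic Overview}\label{sec:overview}
This section and the next are informal and are not used in the proofs.

\subsection{Previous Approaches Based on Heaviness}
Suppose that we can store a fraction $2^{-L}$ of the edges.
We may sample one node set at rate $2^{-i}$ and another at rate $2^{-(L-i)}$, and keep the edges between them.
As observed in~\cite{LNP26}, no single $i$ works for all graphs: in a complete bipartite graph, each side has to be sampled at a rate that is at least the inverse of its size.
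Moreover, one edge may lie in all four-cycles, and a second pass is needed to catch it.
The algorithm of~\cite{LNP26} therefore samples at all rates, chooses a suitable rate for each four-cycle, and uses oracles to check whether a four-cycle was found at its chosen rate.

\subsection{Our Algorithm Based on Signed Weights}
We make the samples nested.
Each node $v$ gets a level $\ell(v)$ with $\IP[\ell(v)\ge i]=2^{-i}$, and we keep an edge if the levels of its endpoints sum to at least $L$.
Let $D_{i,j}$ be the unbiased estimator that counts a four-cycle if one opposite pair has levels at least $i$ and the other has levels at least $j$.
It can be evaluated whenever $i+j\ge L$.
Rather than choosing among these estimators, we take the alternating sum
\[
D_{0,L}-D_{1,L}+D_{1,L-1}-D_{2,L-1}+\dots-D_{L,1}+D_{L,0}.
\]
Each sampling rate other than $1$ occurs on each side once with each sign.
Hence every fluctuation that depends on one side only cancels.
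This takes care of heavy nodes and heavy opposite pairs.
The fluctuation due to an edge $e$ is a known function of the levels of its endpoints, multiplied by the number of four-cycles through $e$.
When $e$ arrives in the second pass, we estimate this number from stored paths of length three and subtract the fluctuation.

\section{Proof Strategy and Technical Overview}\label{sec:strategy}

\subsection{Removing the Logarithm From the Leading Term}
The error of the resulting estimator is $W+Q$, where $W$ is a sum over wedges and $Q$ is a sum over four-cycles.
We have $|Q|\lesssim L2^L\sqrt T$.
The variance of $W$ can be large, but only because both endpoints of a wide onion may receive unusually high levels.
Outside this unlikely event, $|W|\lesssim2^{L/2}T^{3/4}$.
So we need $2^L\approx\eps^2\sqrt T$, and the sample has about $L$ times the desired size.

The factor $L$ arises because a node is prepared for all $L$ rates, although only a few of them contribute noticeably to $W$ at that node.
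We therefore start from a much sparser sample, which is only good enough for $Q$.
This sample reveals the onions that dominate $W$.
For these we collect more neighbors in the second pass, at a rate that decreases geometrically as the onion becomes less important.
In the third pass we compute their share of $W$ and subtract it.

\subsection{Counting Bits}
The additional neighbors only serve to compute intersections, and these intersections are small.
We can therefore replace the neighbors by short fingerprints and remove the false positives in further passes.

For the lower bound, Alice and Bob hold the neighborhoods of two nodes, and $T$ is determined by the size of their intersection.
We show that communication reveals a correlation between two sparse sets only when both players are fairly sure that they hold the same element.
With few rounds, some message must raise this confidence by a large factor, and such a message is expensive.

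\section{Counting in Two Passes}\label{sec:two}
In this section we prove the following theorem.

\begin{theorem}\label{thm:two}
There is a 2-pass algorithm that computes a $(1\pm\eps)$-approximation of the number of four-cycles in an arbitrary order stream, with or without deletions, using
\[
O\left(\frac{m\log T}{\eps^2\sqrt T}+\frac{m\log^2T}{\eps\sqrt T}\right)\quad\text{words.}
\]
\end{theorem}

We define the estimator in Section~\ref{sec:two-alg}, derive an exact formula for its error in Section~\ref{sec:decomp}, and bound the error in Section~\ref{sec:rare}.

\subsection{Algorithm Description}\label{sec:two-alg}
Fix an integer $L\ge1$ with $L=O(\log n)$.
Let $\ell(v)\in\{0,\dots,L\}$ be the number of leading zeros in the value at $v$ of an 8-wise independent hash function $V\to\{0,1\}^L$.
This function takes $O(1)$ words, and $\IP[\ell(v)\ge i]=2^{-i}$ for $0\le i\le L$.
Define
\[
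\phi_i(v)=2^i\cdot\one[\ell(v)\ge i],\qquad\psi_0(v)=1,\qquad\psi_i(v)=\phi_i(v)-\phi_{i-1}(v)\quad(1\le i\le L).
\]
Thus $\phi_i=\psi_0+\dots+\psi_i$.
For $i\ge1$, we have $\psi_i(v)\ne0$ only if $\ell(v)\ge i-1$.

Let $\Lambda=\{(i,j):i,j\ge1,\ i+j\le L+1\}$.
For a four-cycle $C=(a,b,c,d)$, put $D_{i,j}=\phi_i(a)\phi_i(c)\phi_j(b)\phi_j(d)$ and
\begin{align*}
F_0(C)&=\sum_{i=0}^{L}D_{i,L-i}-\sum_{i=1}^{L}D_{i,L+1-i},\\
F_{ab}(C)&=\sum_{(i,j)\in\Lambda}\psi_i(a)\,\psi_j(b)\,\phi_{L+1-j}(c)\,\phi_{L+1-i}(d).
\end{align*}
By symmetry, $F_0(C)$ depends only on the cycle, and $F_{ab}(C)$ only on the cycle and its edge $ab$.
Our estimator is
\[
Z=\sum_C\Big(F_0(C)+\sum_{e\in E(C)}F_e(C)\Big).
\]
It is computed by Algorithm~\ref{alg:two} from the sample $H=\{ab\in E:\ell(a)+\ell(b)\ge L\}$.

\begin{algorithm}[t]
\caption{Signed Node Sampling}\label{alg:two}
\begin{algorithmic}[1]
\State Draw the level function $\ell$
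\State \textbf{Pass 1:} Collect $H=\{ab\in E:\ell(a)+\ell(b)\ge L\}$
\State $Z\gets$ the sum of $F_0(C)$ over all four-cycles $C$ of $H$
\State \textbf{Pass 2:} When $ab$ is inserted (deleted), add (subtract) $F_{ab}(C)$ to (from) $Z$
\Statex \hspace{1em} for every $C=(a,b,c,d)$ on four distinct nodes with $bc,cd,da\in H$
\State \Return $Z$
\end{algorithmic}
\end{algorithm}

\begin{observation}\label{obs:sample}
Algorithm~\ref{alg:two} returns $Z$, and $\IE|H|\le(L+1)2^{-L}m$.
\end{observation}
\begin{proof}
If $D_{i,j}\neq0$ and $i+j\ge L$, then all edges of $C$ are in $H$.
If the term $(i,j)$ of $F_{ab}(C)$ is nonzero, then $\ell(a)\ge i-1$, $\ell(b)\ge j-1$, $\ell(c)\ge L+1-j$ and $\ell(d)\ge L+1-i$.
So $bc,da\in H$, and $cd\in H$ because $i+j\le L+1$.
Hence the algorithm sees every nonzero term.
Finally, $\IP[ab\in H]\le\sum_{i=0}^L\IP[\ell(a)\ge i,\ \ell(b)\ge L-i]=(L+1)2^{-L}$.
\end{proof}

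\subsection{Labeled Pairs and the Error Decomposition}\label{sec:decomp}
For a labeling $J\colon V\to\{0,\dots,L\}$ whose support has at most four nodes, let $\psi_J=\prod_v\psi_{J(v)}(v)$.
Since $\IE[\phi_i(v)\phi_j(v)]=2^{\min\{i,j\}}$ and the levels are 8-wise independent,
\begin{equation}\label{eq:orth}
\IE[\psi_J\psi_{J'}]=0\quad(J\ne J'),\qquad\IE[\psi_J^2]=\prod_{v:\,J(v)\ge1}2^{J(v)-1}.
\end{equation}

\begin{definition}
A \emph{labeled pair} is a tuple $\sigma=(a,c,i,k)$ with $\omega_{ac}\ge2$ and $1\le k\le i\le L$, where $a<c$ if $i=k$.
It is \emph{active} if $\ell(a)\ge i-1$ and $\ell(c)\ge k-1$.
We write
\[
\psi_\sigma=\psi_i(a)\psi_k(c),\qquad\omega_\sigma=\omega_{ac},\qquad\omega_\sigma^{[j]}=\sum_{b\in N(a,c)}\phi_j(b).
\]
\end{definition}

In a sum over $\sigma$, the letters $a,c,i,k$ always denote the entries of $\sigma$.
Note that $\omega_\sigma^{[0]}=\omega_\sigma$, that $\sigma$ is active with probability $2^{2-i-k}$, and that $\psi_\sigma=0$ otherwise.
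By~\eqref{eq:onions},
\begin{equation}\label{eq:allpairs}
\sum_\sigma\omega_\sigma^2\le16L^2T.
\end{equation}

\begin{lemma}[Cancellation lemma]\label{lem:cancel}
We have $Z=T+W+Q$, where
\[
W=\sum_\sigma(\omega_\sigma-1)\,\psi_\sigma\,\big(\omega_\sigma^{[L+1-i]}-\omega_\sigma\big)
\qquad\text{and}\qquad\IE[Q^2]\le48L^24^LT.
\]
\end{lemma}
\begin{proof}
Fix $C=(a,b,c,d)$ and expand its weight in the functions $\psi_J$ with $J$ supported on $V(C)$.
Call an edge $vw$ of $C$ \emph{low} if $J(v)+J(w)\le L+1$.
An edge with an endpoint outside the support is always low.

Let $x=\max\{J(a),J(c)\}$ and $y=\max\{J(b),J(d)\}$.
The coefficient of $\psi_J$ in $D_{i,j}$ is $1$ if $i\ge x$ and $j\ge y$, and $0$ otherwise.
So its coefficient in $F_0(C)$ is
\[
(L+1-x-y)_+-\big(L+2-\max\{x,1\}-\max\{y,1\}\big)_+ .
\]
This equals $1$ if $J=0$.
It equals $-1$ if the support contains an edge of $C$ and all four edges are low, and it equals $0$ in all other cases.
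The coefficient of $\psi_J$ in $F_e(C)$ is $1$ if the support contains $e$, and $e$ and its two adjacent edges are low.
Otherwise it is $0$.
We add up these coefficients according to the support of $J$.
\begin{itemize}
\item If the support is empty, the total is $1$. These terms sum to $T$.
\item If it is a single node or an opposite pair, the total is $0$.
\item If it is an edge $e$, the total is $-1+1=0$ when $e$ is low, and $0$ otherwise.
\item If it is the wedge $a,b,c$, the total is $-1+1+1=1$ when $ab$ and $bc$ are low, and $0$ otherwise.
\item If it is all of $V(C)$, the total lies between $0$ and the number $n_J\le4$ of three-edge paths in $C$ that consist of low edges.
\end{itemize}
A wedge $a,b,c$ lies in $\omega_{ac}-1$ four-cycles.
For labels $J(a)=i\ge k=J(c)\ge1$, its edges are low exactly if $J(b)\le L+1-i$.
Summing $\psi_{J(b)}(b)$ over $1\le J(b)\le L+1-i$ and over $b\in N(a,c)$ gives $\omega_\sigma^{[L+1-i]}-\omega_\sigma$.
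So the wedge terms sum to $W$.

Let $Q$ be the sum of the terms of the last kind.
By~\eqref{eq:orth}, the sum of $\IE[\psi_J^2]$ over the labelings with full support for which the path $d,a,b,c$ is low is at most
\[
\sum_{(i,j)\in\Lambda}2^{i-1}\,2^{j-1}\,2^{L+1-j}\,2^{L+1-i}\le L^24^L.
\]
Since $n_J^2\le4n_J$ and $C$ has four such paths, the part of $Q$ that belongs to $C$ has second moment at most $16L^24^L$.
Parts that belong to different node sets are orthogonal, and each node set carries at most three four-cycles.
The bound on $\IE[Q^2]$ follows.
\end{proof}

We will bound several sums that have the same shape as $W$.

\begin{lemma}\label{lem:wedge}
For fixed reals $\gamma_\sigma$ and fixed integers $0\le j_\sigma\le j'_\sigma\le L$,
\[
\IE\Big[\Big(\sum_\sigma\gamma_\sigma\psi_\sigma\big(\omega_\sigma^{[j'_\sigma]}-\omega_\sigma^{[j_\sigma]}\big)\Big)^2\Big]
\le\sum_\sigma\gamma_\sigma^2\,\omega_\sigma\,2^{i+k}\big(2^{j'_\sigma}-2^{j_\sigma}\big).
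\]
\end{lemma}
\begin{proof}
The sum consists of the terms $\gamma_\sigma\psi_i(a)\psi_j(b)\psi_k(c)$ with $b\in N(a,c)$ and $j_\sigma<j\le j'_\sigma$.
Each $\psi_J$ occurs at most three times, since $J$ and the choice of the middle node $b$ determine the term.
By~\eqref{eq:orth}, the second moment is at most $3\sum_\sigma\gamma_\sigma^2\omega_\sigma2^{i+k-2}\sum_{j_\sigma<j\le j'_\sigma}2^{j-1}$.
\end{proof}

\subsection{Rare Pairs and Variance Analysis}\label{sec:rare}
Let $K=10^4$. For a labeled pair $\sigma$ and a node $v$, define
\[
x_\sigma=\frac{2^i\omega_\sigma}{\sqrt T},\qquad y_\sigma=\frac{2^k\omega_\sigma}{\sqrt T},\qquad\tau_v=\frac1T\sum_{c:\ \omega_{vc}\ge2}\omega_{vc}^2.
\]
We call $\sigma$ \emph{rare} if $x_\sigma y_\sigma^2>K^3$, and \emph{common} otherwise.
Let $\CE$ be the event that no rare labeled pair is active and that $2^{\ell(v)+1}\tau_v\le K$ for all nodes $v$.
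These notions are used only in the analysis.

\begin{lemma}\label{lem:rare}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $\IP[\CE]\ge0.99$.
\item If $\sigma=(a,c,i,k)$ is common, then $y_\sigma\le K$, and at most $1+3\log_2(K/y_\sigma)$ common labeled pairs have the same $a$, $c$ and $k$.
\item $\sum_{\sigma\text{ common}}\omega_\sigma^2\sqrt{y_\sigma}=O(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fixed ordered pair $(a,c)$, the values $x=x_\sigma$ and $y=y_\sigma$ lie in a geometric progression with ratio $2$, and $y\le x$.

(i) The labeled pair is active with probability $4\omega_{ac}^2/(Txy)$.
If it is rare, then $x\ge\max\{y,K^3/y^2\}$.
Summing first over $x$ and then over $y$,
\[
\sum_{\text{rare}}\frac1{xy}\le\sum_y2\min\Big\{\frac1{y^2},\frac y{K^3}\Big\}\le\frac7{K^2}.
\]
By~\eqref{eq:onions}, some rare labeled pair is active with probability at most $448/K^2$.
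Moreover, $\IP[2^{\ell(v)+1}\tau_v>K]\le2\tau_v/K$ and $\sum_v\tau_v\le16$.
Thus $\CE$ fails with probability at most $448/K^2+32/K<0.01$.

(ii) A common labeled pair satisfies $y\le x\le K^3/y^2$.

(iii) By (ii), the pair $(a,c)$ contributes at most $\omega_{ac}^2\sum_{y\le K}\sqrt y\,(1+3\log_2(K/y))=O(\omega_{ac}^2)$.
Now apply~\eqref{eq:onions}.
\end{proof}

\begin{proposition}\label{prop:two}
With probability at least $0.9$, we have $|Z-T|=O(2^{L/2}T^{3/4}+L2^L\sqrt T)$.
\end{proposition}
\begin{proof}
On $\CE$, the sum $W$ equals its restriction to the common labeled pairs.
By Lemmas~\ref{lem:wedge} and~\ref{lem:rare}, this restriction has second moment at most
\[
\sum_{\sigma\text{ common}}\omega_\sigma^3\,2^{k+L+1}=2^{L+1}\sqrt T\sum_{\sigma\text{ common}}\omega_\sigma^2y_\sigma=O(2^LT^{3/2}).
\]
Apply Markov's inequality to its square and to $Q^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
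Let $\eta>0$ be a small constant, and let $L$ be the largest integer with
\[
2^L\le\eta\min\big\{\eps^2\sqrt{T_0},\ \eps\sqrt{T_0}/\log T_0\big\}.
\]
If $L<1$, the claimed space bound is $\Omega(m)$ and we store $G$.
Otherwise $L\le\log T_0$, and the error in Proposition~\ref{prop:two} is $O(\sqrt\eta\,\eps T)$, which is at most $\eps T$ for small $\eta$.
By Observation~\ref{obs:sample}, $|H|\le100(L+1)2^{-L}m$ with probability $0.99$, which is within the claimed bound.
The second pass only maintains the integer $Z$, which fits in $O(1)$ words.
\qed

\section{Counting in Three Passes}\label{sec:three}
In this section we prove Theorem~\ref{thm:main}.
We run Algorithm~\ref{alg:two} with a value of $L$ that may be too large to keep $W$ small, and subtract an estimate $\widehat W$ of $W$.

\subsection{Algorithm Description}
Besides $L\ge1$, the algorithm has an integer parameter $M$, which may be negative.
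It draws a second level function $\ell'$, distributed like $\ell$ and independent of it.
For a labeled pair $\sigma$, let
\[
q_\sigma=|\{b\in N(a,c):\ell'(b)\ge L+1-k\}|\qquad\text{and}\qquad\widehat\omega_\sigma=2^{L+1-k}q_\sigma .
\]
If $q_\sigma\ge3$, the \emph{class} $t_\sigma$ is the least integer $t\ge0$ with $2^k\widehat\omega_\sigma\ge4^{-t}\sqrt{T_0}$.
Otherwise $t_\sigma=\infty$.
Put
\[
j_\sigma=\max\big\{0,\ \min\{L+1,\ M+t_\sigma\}-i\big\}.
\]
We call $\sigma$ \emph{selected} if $M+t_\sigma\le L$.
If it is not selected, then $j_\sigma=L+1-i$.
All of these quantities depend on $\ell'$ only, and not on $\ell$.
The correction is
\begin{equation}\label{eq:What}
\widehat W=\sum_\sigma\widehat\omega_\sigma\,\psi_\sigma\,\big(\omega_\sigma^{[L+1-i]}-\omega_\sigma^{[j_\sigma]}\big).
\end{equation}
Only active selected labeled pairs contribute to it.

In the first pass we collect, in addition to $H$, the set
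\[
H'=\{(a,b):ab\in E,\ \ell(a)+\ell'(b)\ge L\},
\]
whose expected size is at most $2(L+1)2^{-L}m$.
If $\sigma$ is active, then $\ell(a),\ell(c)\ge k-1$, so $H'$ contains $(a,b)$ and $(c,b)$ for every $b$ counted by $q_\sigma$.
Hence the active selected labeled pairs, along with $\widehat\omega_\sigma$, $t_\sigma$ and $j_\sigma$, can be enumerated from $H'$ with $O(1)$ words of workspace.

An active selected labeled pair $\sigma=(a,c,i,k)$ \emph{requests} the arc $(a,b)$ if $b\notin\{a,c\}$ and $\ell(b)\ge j_\sigma$.
Let $\CA_t$ be the set of arcs $(a,b)$ with $ab\in E$ that are requested by some labeled pair of class $t$, and let $\CA=\bigcup_t\CA_t$.
A node $b\in N(a,c)$ contributes to the term $\sigma$ of~\eqref{eq:What} only if $\sigma$ requests $(a,b)$.
Therefore Algorithm~\ref{alg:three} returns $Z-\widehat W$.

\begin{algorithm}[t]
\caption{Signed Node Sampling With Wedge Correction}\label{alg:three}
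\begin{algorithmic}[1]
\State Draw the level functions $\ell$ and $\ell'$, and set $\widehat W\gets0$
\State \textbf{Pass 1:} Collect $H$ and $H'$
\State \textbf{Pass 2:} Compute $Z$ as in Algorithm~\ref{alg:two}, and collect $\CA$
\State \textbf{Pass 3:} When an edge is inserted (deleted), consider both of its orientations $(c,b)$.
\Statex \hspace{1em} For every active selected $\sigma=(a,c,i,k)$ with $(a,b)\in\CA$,
\Statex \hspace{1em} add (subtract) $\widehat\omega_\sigma\psi_\sigma\big(\phi_{L+1-i}(b)-\phi_{j_\sigma}(b)\big)$ to (from) $\widehat W$
\State \Return $Z-\widehat W$
\end{algorithmic}
\end{algorithm}

\subsection{Variance Analysis}
The next proposition is Proposition~\ref{prop:two} with $M$ in place of $L$ in the first term.

\begin{proposition}\label{prop:three}
With probability at least $0.9$, we have $|Z-\widehat W-T|=O(2^{M/2}T^{3/4}+L2^L\sqrt T)$.
\end{proposition}
\begin{proof}
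By Lemma~\ref{lem:cancel}, the error is $Q+W_1+W_2$, where
\[
W_1=\sum_\sigma(\omega_\sigma-1)\psi_\sigma\big(\omega_\sigma^{[j_\sigma]}-\omega_\sigma\big),\qquad
W_2=\sum_\sigma(\omega_\sigma-1-\widehat\omega_\sigma)\psi_\sigma\big(\omega_\sigma^{[L+1-i]}-\omega_\sigma^{[j_\sigma]}\big).
\]
For both sums we condition on $\ell'$, apply Lemma~\ref{lem:wedge}, and then average over $\ell'$.

The count $q_\sigma$ has mean $\mu_\sigma=\omega_\sigma2^{k-L-1}$ and variance at most $\mu_\sigma$.
So $\IE[(\omega_\sigma-1-\widehat\omega_\sigma)^2]\le1+\omega_\sigma2^{L+1-k}\le\omega_\sigma2^{L+2-k}$, and by~\eqref{eq:allpairs},
\[
\IE[W_2^2]\le\sum_\sigma\omega_\sigma2^{L+2-k}\cdot\omega_\sigma2^{k+L+1}=O(L^24^LT).
\]

On $\CE$, the sum $W_1$ equals its restriction to the common labeled pairs.
Since $2^i(2^{j_\sigma}-1)\le2^{\min\{L+1,M+t_\sigma\}}$, this restriction has second moment at most
\begin{equation}\label{eq:W1}
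\sum_{\sigma\text{ common}}\omega_\sigma^3\,2^k\;\IE\big[2^{\min\{L+1,\,M+t_\sigma\}}\big].
\end{equation}
We split the expectation into two cases.

\emph{Case 1: $q_\sigma<\max\{3,\mu_\sigma/2\}$.}
This has probability at most $6/\mu_\sigma$, by Chebyshev's inequality if $\mu_\sigma\ge6$ and trivially otherwise.
The contribution to~\eqref{eq:W1} is at most
\[
\sum_\sigma\omega_\sigma^32^{k+L+1}\cdot\frac6{\mu_\sigma}=24\cdot4^L\sum_\sigma\omega_\sigma^2=O(L^24^LT).
\]

\emph{Case 2: $q_\sigma\ge\max\{3,\mu_\sigma/2\}$.}
Then $2^k\widehat\omega_\sigma\ge y_\sigma\sqrt{T_0}/2$, so $t_\sigma=0$ or $4^{1-t_\sigma}>y_\sigma/2$.
As $y_\sigma\le K$, both alternatives give $2^{t_\sigma}=O(y_\sigma^{-1/2})$.
By Lemma~\ref{lem:rare}(iii), the contribution to~\eqref{eq:W1} is
\[
O(2^M\sqrt T)\sum_{\sigma\text{ common}}\omega_\sigma^2\sqrt{y_\sigma}=O(2^MT^{3/2}).
\]

The claim follows from $\IP[\CE]\ge0.99$ and three applications of Markov's inequality.
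\end{proof}

\subsection{Bounding the Number of Requested Arcs}
We first show that a narrow onion is unlikely to be put in a low class.

\begin{lemma}\label{lem:class}
For every labeled pair $\sigma$, every $t\ge0$ and every $p\in\{1,2,3\}$, we have $\IP[t_\sigma\le t]=O\big((4^ty_\sigma)^p\big)$.
\end{lemma}
\begin{proof}
The event requires $q_\sigma\ge3$ and $q_\sigma\ge z:=4^{-t}2^{-L-1}\sqrt{T_0}$.
In that case $q_\sigma(q_\sigma-1)(q_\sigma-2)\ge\frac29z^3$.
The left-hand side has expectation at most $\mu_\sigma^3$, and $\mu_\sigma/z\le\sqrt\alpha\,4^ty_\sigma$.
Markov's inequality gives the claim for $p=3$.
The other cases follow because $\min\{1,w^3\}\le w^p$ for all $w\ge0$.
\end{proof}

If $\sigma$ is selected and has class $t$, then $j_\sigma\ge M+t-i$.
So a request for $(a,b)$ requires the event $\ell(b)\ge M+t-i$, and
\begin{equation}\label{eq:request}
\IP[\ell(b)\ge M+t-i]\le2^{i-M-t}.
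\end{equation}
The next lemma is the step that saves the factor $L$.

\begin{lemma}\label{lem:A}
For every $t\ge0$, we have $\IE[|\CA_t|\cdot\one_\CE]=O\big((t+1)2^{-t}\cdot m2^{-M}\big)$.
\end{lemma}
\begin{proof}
Fix an arc $(a,b)$ and a label $i$.
Suppose that $\CE$ holds and that a labeled pair $(a,c,i,k)$ of class $t$ requests the arc.
Then $\ell(a)\ge i-1$, and hence $2^i\tau_a\le K$.
By~\eqref{eq:request}, the conditions on $\ell(a)$ and $\ell(b)$ hold with probability at most $2^{1-M-t}$.

In addition, there must be $c\notin\{a,b\}$ and $k\le i$ such that $\ell(c)\ge k-1$ and $\sigma=(a,c,i,k)$ has class $t$.
Conditioned on $\ell(a)$ and $\ell(b)$, Lemma~\ref{lem:class} with $p=2$ bounds the probability of this by
\[
\sum_{k\le i}\ \sum_{c:\,\omega_{ac}\ge2}2^{1-k}\cdot O\Big(16^t\,\frac{4^k\omega_{ac}^2}T\Big)=O(16^t2^i\tau_a).
\]
Summing over $i$, we obtain
\[
\IP[\CE\text{ and }(a,b)\in\CA_t]\le2^{1-M-t}\sum_{i:\ 2^i\tau_a\le K}\min\{1,O(16^t2^i\tau_a)\}=O\big((t+1)2^{-M-t}\big).
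\]
Indeed, $O(t+1)$ values of $i$ satisfy $16^{-t}<2^i\tau_a\le K$, and the smaller values contribute a geometric series.
The edges of $G$ give $2m$ arcs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For a small constant $\eta>0$, let $M$ and $L$ be the largest integers with
\begin{equation}\label{eq:params}
2^M\le\eta\eps^2\sqrt{T_0}\qquad\text{and}\qquad2^L\le\eta\eps\sqrt{T_0}/\log T_0 .
\end{equation}
If $L<1$, the claimed bound is $\Omega(m)$ and we store $G$.
Otherwise we run Algorithm~\ref{alg:three}.
By Proposition~\ref{prop:three}, its error is at most $\eps T$ with probability $0.9$.

By Markov's inequality, with probability $0.99$,
\[
|H|+|H'|=O(mL2^{-L})=O\Big(\frac{m\log^2T}{\eps\sqrt T}\Big).
\]
Summing Lemma~\ref{lem:A} over $t$ gives $\IE[|\CA|\cdot\one_\CE]=O(m2^{-M})$.
So $|\CA|=O(m/(\eps^2\sqrt T))$ with probability $0.98$.
Each of the three sets is defined by a condition that is fixed before the pass in which it is collected, and $Z$ and $\widehat W$ are linear in the updates.
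Hence the algorithm also works with deletions.
\qed

\section{Trading Passes for Bits}\label{sec:bits}
In this section we prove Theorem~\ref{thm:bits}.
We compute the same value $Z-\widehat W$ without storing $\CA$.

Let $\CB_t$ be the set of arcs $(a,b)$ that are requested by some labeled pair $(a,c,i,k)$ of class $t$ with $bc\in E$.
If $b\in N(a,c)$ contributes to the term $\sigma$ of~\eqref{eq:What}, then $(a,b)\in\CA_{t_\sigma}\cap\CB_{t_\sigma}$.
So the last pass of Algorithm~\ref{alg:three} remains correct if we replace $\CA$ by $\bigcup_t(\CA_t\cap\CB_t)$.
Once $H'$ is known, every pass presents all elements of $\CA_t$ and of $\CB_t$, since each element can be generated from one edge of the stream.

\subsection{Bounding the Number of Matches}
\begin{lemma}\label{lem:B}
For every $t\ge0$,
\[
\IE[|\CB_t|\cdot\one_\CE]=O(32^tm2^{-M})\qquad\text{and}\qquad\IE|\CA_t\cap\CB_t|=O(2^{t-M}L^2\sqrt T).
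\]
\end{lemma}
\begin{proof}
Fix $\sigma$ and $b\notin\{a,c\}$.
By~\eqref{eq:request} and Lemma~\ref{lem:class}, for each $p\in\{1,2,3\}$ the probability that $\sigma$ has class $t$ and requests $(a,b)$ is
\begin{equation}\label{eq:one-request}
O\big(2^{-k-M-t}(4^ty_\sigma)^p\big).
\end{equation}

On $\CE$, every active $\sigma$ is common and satisfies $2^k\tau_c\le K$.
For fixed $a,c,k$, Lemma~\ref{lem:rare}(ii) leaves $O(1/y_\sigma)$ choices of $i$.
Taking $p=3$, we get
\begin{align*}
\IE[|\CB_t|\cdot\one_\CE]
&\le O(32^t2^{-M})\sum_c\deg(c)\sum_{k:\,2^k\tau_c\le K}\ \sum_{a:\,\omega_{ac}\ge2}2^{-k}\,\frac{4^k\omega_{ac}^2}T\\
&=O(32^t2^{-M})\sum_c\deg(c)\sum_{k:\,2^k\tau_c\le K}2^k\tau_c=O(32^tm2^{-M}).
\end{align*}

Every arc $(a,b)\in\CA_t\cap\CB_t$ is requested by some $\sigma$ of class $t$ with $b\in N(a,c)$.
Taking $p=1$ in~\eqref{eq:one-request}, the expected number of these arcs is
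\[
O(2^{t-M})\sum_\sigma\omega_\sigma2^{-k}y_\sigma=O(2^{t-M})\sum_\sigma\frac{\omega_\sigma^2}{\sqrt T},
\]
and~\eqref{eq:allpairs} finishes the proof.
\end{proof}

\subsection{Computing a Small Intersection}
The following lemma is a streaming version of the multi-round protocols for sparse sets in~\cite{HW07,ST13,BCKWY14}.
Running several instances in a staggered fashion gives the factor $1/h$.

\begin{lemma}\label{lem:filter}
Let $\CA$ and $\CB$ be sets of arcs whose elements are presented in every pass, in any order and possibly with repetitions.
Suppose that we know $s,\kappa\ge0$ and $\lambda\ge1$ with $|\CA|\le s$, $|\CB|\le\lambda s$ and $|\CA\cap\CB|\le\kappa$.
For all integers $1\le h,r\le\log n$, we can compute $\CA\cap\CB$ in $h+r$ passes, with failure probability at most $1/(100\log n)$, using
\[
O\Big(\frac sh\big(\log\lambda+\log^{(r)}n\big)\Big)+(\kappa+1)\polylog n\quad\text{bits.}
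\]
\end{lemma}
\begin{proof}
We may assume that $s,\kappa\le n^2$ and, after rounding down, that $h$ is a power of two.
Let $\Gamma=1000\log^3n$.
By Chebyshev's inequality, a sum of pairwise independent indicators with mean $\mu$ exceeds $2\mu+\Gamma$ with probability at most $1/\Gamma$.
We use this bound at most $h(r+2)$ times, which gives the stated failure probability.

\emph{Step 1: Splitting.}
Split the arcs into $h$ parts by a pairwise independent hash function, and let $s'=2s/h+\Gamma$.
Then each part contains at most $s'$ elements of $\CA$ and at most $\lambda s'$ elements of $\CB$.

\emph{Step 2: Processing one part.}
Restrict $\CA$ and $\CB$ to the part.
Let $g^*=\lceil2\log n\rceil$ and
\[
g_1=\min\big\{g^*,\ \lceil\max\{\log\lambda,\log^{(r-1)}g^*\}\rceil\big\},\qquad g_{j+1}=\min\{g^*,2^{g_j}\}.
\]
Then $g_1=O(\log\lambda+\log^{(r)}n)$ and $g_r=g^*$.
Whenever $g_j<g^*$, we have $g_j\ge j$ and $2^{g_j}\ge\lambda$.
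Put $n_1=s'$ and $n_{j+1}=\kappa+\Gamma+2s'4^{-g_j}$.

Stage $j$ takes one pass and handles a set $S_j\supseteq\CA\cap\CB$ of size at most $n_j$.
This set is contained in $\CA$ for odd $j$ and in $\CB$ for even $j$, and $S_1=\CA$.
We refer to the other one of $\CA,\CB$ as the \emph{other set}.

If $g_j=g^*$, we store $S_j$ explicitly.
In the next pass we mark those of its elements that occur in the other set, and obtain $\CA\cap\CB$.

If $g_j<g^*$, we draw a 4-wise independent hash function $f_j$ whose range has size between $n_j8^{g_j}$ and $2n_j8^{g_j}$, and store $f_j(S_j)$.
Encoded as a sorted list of gaps, this set takes $O(n_jg_j)$ bits, and it can be updated in place.
Let $S_{j+1}$ consist of the elements $e$ of the other set with $f_j(e)\in f_j(S_j)$.
These elements can be recognized in the next pass.
Every element of $S_{j+1}\setminus(\CA\cap\CB)$ lies outside $S_j$ and collides with an element of $S_j$.
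Such collisions are pairwise independent, and their expected number is at most $n_j\lambda s'/(n_j8^{g_j})\le s'4^{-g_j}$.
Hence $|S_{j+1}|\le n_{j+1}$, as required.

A part is thus finished after at most $r+1$ passes.
Stage $1$ stores $O(s'g_1)$ bits.
Since $g_{j+1}\le2^{g_j}$, stage $j+1$ stores
\[
O(n_{j+1}g_{j+1})=O\big(s'2^{-j}+(\kappa+\Gamma)\log n\big)\quad\text{bits.}
\]
The data of a stage can be discarded after the following pass.

\emph{Step 3: Staggering.}
Start the $w$-th part in pass $w$.
All parts are then finished after $h+r$ passes.
At any time and for every $j$, at most two parts hold data of stage $j$.
So the total space, including the hash functions and the finished intersections, is $O(s'g_1)+(\kappa+1)\polylog n$ bits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bits}}
Choose $M$ as in~\eqref{eq:params}, and let $L$ be the largest integer with
\[
2^L\le\min\big\{2^M\log^3n,\ \eta\eps\sqrt{T_0}/\log T_0\big\}.
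\]
Then
\begin{equation}\label{eq:base-bits}
m2^{-L}\log^2n=O\Big(\frac{m2^{-M}}{\log n}+\frac{m\log^3n}{\eps\sqrt T}\Big),
\end{equation}
which is within the claimed bound because $P\le\log n$.
If $L<1$, this allows us to store $G$.
Otherwise, with probability $0.99$, it allows us to store $H$ and $H'$, which we collect in the first pass.
By Proposition~\ref{prop:three}, $Z-\widehat W$ is a $(1\pm\eps)$-approximation with probability $0.9$.

Only the classes $0\le t\le L-M$ are selected, and there are at most $4\log n$ of them.
Let $K'$ be a large constant and put
\[
s_t=K'(3/4)^tm2^{-M},\qquad\lambda_t=128^t,\qquad\kappa=K'\eps^{-2}\log^5n .
\]
By Lemmas~\ref{lem:rare}(i), \ref{lem:A} and~\ref{lem:B} and Markov's inequality, with probability $0.95$ all of these classes satisfy $|\CA_t|\le s_t$, $|\CB_t|\le\lambda_ts_t$ and $|\CA_t\cap\CB_t|\le\kappa$.
For the last bound we used
\[
\sum_{t\le L-M}2^{t-M}L^2\sqrt T=O\big(2^{L-M}L^2\cdot2^{-M}\sqrt T\big)=O(\eps^{-2}\log^5n).
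\]

Apply Lemma~\ref{lem:filter} to all classes in parallel, with $r=\lfloor P/2\rfloor-1$ and $h=\lceil P/2\rceil-1\ge P/4$.
This takes $P-2$ passes and fails with probability at most $0.04$.
Its space is
\[
\sum_{t\le L-M}\Big(O\Big(\frac{s_t}h\big(t+\log^{(r)}n\big)\Big)+\kappa\polylog n\Big)
=O\Big(\frac{m}{\eps^2\sqrt T}\cdot\frac{\log^{(r)}n}P\Big)+\frac{\polylog n}{\eps^2}
\]
bits.
In the last pass we compute both $Z$ and $\widehat W$.
The total failure probability is at most $0.2$.
\qed

\section{Lower Bound}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}.
Information is measured in nats, and $\KL{\cdot}{\cdot}$ is the Kullback--Leibler divergence.

For $0<\beta\le1/4$ and $0\le\rho\le1$, let $\nu_0$ be the law of two independent Bernoulli$(\beta)$ bits, and let
\[
\nu_1(x,y)=\nu_0(x,y)\big(1+\rho(x-\beta)(y-\beta)\big).
\]
The two laws have the same marginals, and $\nu_0\le2\nu_1$.
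Alice receives $X\in\{0,1\}^N$ and Bob receives $Y\in\{0,1\}^N$, where the pairs $(X_i,Y_i)$ are independent and either all have law $\nu_0$ or all have law $\nu_1$.

\begin{proposition}\label{prop:comm}
Consider a deterministic protocol with $r$ messages of fixed lengths, which have $S$ bits in total.
Let $\Pi_0$ and $\Pi_1$ be the laws of its transcript $\Pi$ under $\nu_0$ and $\nu_1$.
Then
\[
\KL{\Pi_1}{\Pi_0}=O\Big(\frac{\rho^2\beta S}{\log^{(r+1)}(1/\beta)}\Big),
\]
where the constant is absolute.
\end{proposition}

In Section~\ref{sec:single} we reduce the proposition to a statement about one coordinate, which we prove in Section~\ref{sec:rounds}.

\subsection{Reduction to One Coordinate}\label{sec:single}
The first inequality of the following lemma is due to~\cite{XK13,HLPS19}.

\begin{lemma}\label{lem:identity}
Let $\IP$ and $\bP$ be two laws of finite random variables $(X,Y,U)$ with the same conditional law of $U$ given $(X,Y)$.
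Suppose that under $\bP$ the variables $X$ and $Y$ have the same marginals as under $\IP$, are independent, and are also independent given $U$.
Write $D_U$, $D_{XU}$ and $D_{YU}$ for the divergences of $\IP$ from $\bP$ on the indicated variables.
Then, with information measured under $\IP$,
\[
D_U\le I(X;Y)-I(X;Y\mid U)\le D_{XU}+D_{YU}.
\]
\end{lemma}
\begin{proof}
By the chain rule and the conditional independence under $\bP$,
\[
I(X;Y)=\KL{\IP}{\bP}=D_U+I(X;Y\mid U)+(D_{XU}-D_U)+(D_{YU}-D_U).
\]
Both claims follow, since $0\le D_U\le\min\{D_{XU},D_{YU}\}$.
\end{proof}

From now on, $\IP$ and $I$ refer to the case in which all coordinates have law $\nu_1$.
For a coordinate $i$, let
\[
U_i=(\Pi,X_{<i},Y_{>i})\qquad\text{and}\qquad\Delta_i=I(X_i;Y_i)-I(X_i;Y_i\mid U_i).
\]
Conditioning on a transcript restricts the inputs to a rectangle, which preserves independence.
So Lemma~\ref{lem:identity} applies to $(X,Y,\Pi)$.
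The chain rule gives $I(X;Y\mid\Pi)=\sum_iI(X_i;Y\mid\Pi,X_{<i})\ge\sum_iI(X_i;Y_i\mid U_i)$, and hence
\begin{equation}\label{eq:tensor}
\KL{\Pi_1}{\Pi_0}\le I(X;Y)-I(X;Y\mid\Pi)\le\sum_{i=1}^N\Delta_i .
\end{equation}

For fixed $i$, let $\bP$, $\bE$ and $\bar I$ refer to the hybrid in which coordinate $i$ has law $\nu_0$ and all other coordinates have law $\nu_1$.
In the hybrid, $X$ and $Y$ are independent given $(X_{<i},Y_{>i})$.
They remain independent given, in addition, any prefix of the transcript.
Define
\[
A=\frac{\bP[X_i=1\mid U_i]}\beta,\qquad B=\frac{\bP[Y_i=1\mid U_i]}\beta,\qquad\Phi_i=\bE[\varphi(A)+\varphi(B)],
\]
where $\varphi(z)=z\ln z-z+1$.
This function is convex and satisfies $\varphi(z)\ge(\sqrt z-1)^2$.
We have $0\le A,B\le1/\beta$ and $\bE[A]=\bE[B]=\bE[AB]=1$.

\begin{lemma}\label{lem:info}
We have $\sum_i\Phi_i\le4S/\beta$.
\end{lemma}
\begin{proof}
The divergence of Bernoulli$(\beta A)$ from Bernoulli$(\beta)$ is $\beta\varphi(A)+(1-\beta)\varphi\big(\frac{1-\beta A}{1-\beta}\big)\ge\beta\varphi(A)$.
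Therefore
\[
\beta\,\bE[\varphi(A)]\le\bar I(X_i;U_i)\le\bar I(X_i;U_i\mid Y_i)\le2I(X_i;U_i\mid Y_i).
\]
The second step holds because $X_i$ and $Y_i$ are independent in the hybrid.
The third step uses $\nu_0\le2\nu_1$.
Indeed, if $(X_i,Y_i)$ has law $\nu$, then the conditional mutual information is the minimum of $\sum_{x,y}\nu(x,y)\KL{\IP_{U_i\mid x,y}}{R_y}$ over all laws $R_0,R_1$.

Since different coordinates are independent,
\[
I(X_i;U_i\mid Y_i)=I(X_i;\Pi\mid X_{<i},Y_{\ge i})\le I(X_i;\Pi\mid X_{<i},Y).
\]
These terms sum to $I(X;\Pi\mid Y)\le S$.
The argument for $B$ is symmetric, with the coordinates taken in reverse order.
\end{proof}

\subsection{Bounding the Contribution of One Coordinate}\label{sec:rounds}
Together with~\eqref{eq:tensor} and Lemma~\ref{lem:info}, the next lemma proves Proposition~\ref{prop:comm}.

\begin{lemma}\label{lem:coordinate}
For every $i$, we have $\Delta_i=O\big(\rho^2\beta^2\Phi_i/\log^{(r+1)}(1/\beta)\big)$.
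\end{lemma}
\begin{proof}
Write $\Phi=\Phi_i$.
Lemma~\ref{lem:identity} applies to $(X_i,Y_i,U_i)$, so by symmetry it suffices to bound $D_{X_iU_i}$.

\emph{Step 1: Passing to second moments.}
The likelihood ratio of $\IP$ to $\bP$ on $(X_i,U_i)$ is
\[
\bE\big[1+\rho(X_i-\beta)(Y_i-\beta)\bigm|X_i,U_i\big]=1+\rho\beta(X_i-\beta)(B-1).
\]
We bound the divergence by the $\chi^2$-divergence.
Using $\bE[(X_i-\beta)^2\mid U_i]\le\beta A+\beta^2$ and $(B-1)^2\le\frac4\beta(\sqrt B-1)^2$, we get
\begin{equation}\label{eq:chi}
D_{X_iU_i}\le\rho^2\beta^3\,\bE[(A+\beta)(B-1)^2]\le\rho^2\beta^2\big(\Psi+4\beta\Phi\big),\qquad\text{where }\Psi=\beta\,\bE[A(B-1)^2].
\end{equation}
As $\beta\le1/\log^{(r+1)}(1/\beta)$, it remains to show that $\Psi=O(\Phi/\log^{(r+1)}(1/\beta))$.

\emph{Step 2: A bound for any number of rounds.}
Let $\|\cdot\|$ be the $L^2$ norm under $\bP$.
From $\bE[A]=\bE[B]=\bE[AB]=1$ we obtain $\|\sqrt{AB}-1\|=\|\sqrt A-\sqrt B\|$, which is the cut-and-paste identity of~\cite{BJKS04}.
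By the triangle inequality, $\|\sqrt{AB}-\sqrt A\|\le2\|\sqrt A-1\|+\|\sqrt B-1\|$.
Hence, by Cauchy--Schwarz,
\begin{equation}\label{eq:cut}
\bE\big[A(\sqrt B-1)^2\big]\le5\Phi .
\end{equation}
In particular, $\Psi\le20\Phi$.
This finishes the proof if $\xi:=\log^{(r)}(1/\beta)<32$, so we assume that $\xi\ge32$.

\emph{Step 3: Thresholds.}
Let $z_r=\beta^{-1/2}$ and $z_{j-1}=\sqrt{\ln z_j}$ for $j=r,\dots,1$.
For $w\ge32$ we have $\frac12\ln(w/8)\ge\frac18\log w$.
By downward induction, this gives $z_j^2\ge\frac18\log^{(r-j)}(1/\beta)$ for all $j$.
Thus $z_0\ge\sqrt{\xi/8}\ge2$, and $z_j=\exp(z_{j-1}^2)\ge2z_{j-1}$.

If $B\le z_r$, then $(B-1)^2\le4z_r(\sqrt B-1)^2$.
If $B>z_r$, then $\beta(B-1)^2\le\beta B^2\le B$.
With~\eqref{eq:cut} and $\beta z_r=1/z_r$, we obtain
\begin{equation}\label{eq:split}
\Psi\le\frac{20\Phi}{z_r}+\bE\big[AB\cdot\one[B>z_r]\big].
\end{equation}

\emph{Step 4: The first large jump.}
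Define $A_j$ and $B_j$ like $A$ and $B$, but with only the first $j$ messages in place of $\Pi$.
Then $A_0=B_0=1$, and $\bE[\varphi(A_j)+\varphi(B_j)]\le\Phi$ by Jensen's inequality.
For $1\le j\le r$, let $\CF_j$ be the event that $j$ is the first index with $\max\{A_j,B_j\}>z_j$.
These events cover the event $B>z_r$.
Moreover, $\bE[AB\one_{\CF_j}]=\bE[A_jB_j\one_{\CF_j}]$, because both sides equal $\beta^{-2}\,\bP[X_i=Y_i=1\text{ and }\CF_j]$.

Suppose that Alice sends message $j$; the other case is symmetric.
Given $(X_{<i},Y_{>i})$ and the earlier messages, her message is independent of $Y_i$.
So $B_j=B_{j-1}$, and on $\CF_j$ we have $B_j\le z_{j-1}$ and $A_j>z_j$.
For $z>z_j$ we have $\varphi(z)\ge z(\ln z_j-1)\ge z\,z_{j-1}^2/2$.
Therefore
\[
\bE[A_jB_j\one_{\CF_j}]\le z_{j-1}\cdot\frac{2\,\bE[\varphi(A_j)]}{z_{j-1}^2}\le\frac{2\Phi}{z_{j-1}} .
\]
The sum over $j$ is at most $4\Phi/z_0$.
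By~\eqref{eq:split}, $\Psi\le24\Phi/z_0=O(\Phi/\sqrt\xi)$, and $\sqrt\xi\ge\log\xi=\log^{(r+1)}(1/\beta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
We use the standard reduction through a single onion. Set
\[
k=\sqrt{3T_0},\qquad N=\Big\lceil\frac{m^2}{16k}\Big\rceil,\qquad\beta=\sqrt{k/N},\qquad\rho=1000\max\{\eps,k^{-1/2}\}.
\]
If $c_0$ is small enough, then $m$ and $k$ are large, $N+2\le m^2$, $\rho\le1/10$ and $\beta\le4k/m\le1/4$.

Take two nodes $a,c$ and nodes $b_1,\dots,b_N$; all other nodes are isolated.
Alice holds the edges $ab_i$ with $X_i=1$, and Bob holds the edges $cb_i$ with $Y_i=1$.
The graph has $T=\binom\omega2$ four-cycles, where $\omega=\sum_iX_iY_i$.

Under either law, the number of edges has mean $2\beta N\le0.6m$ and variance at most $1.2m$.
So it is at most $m$ with probability $0.99$.
The mean of $\omega$ is $k$ under $\nu_0$, and $k(1+\rho(1-\beta)^2)\in[k(1+\rho/2),k(1+\rho)]$ under $\nu_1$.
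Its variance is at most $2k$.
By Chebyshev's inequality, $\omega$ is within $\rho k/20$ of its mean with probability $0.99$.

When both events hold, the graph has $T_0\le T\le2T_0$ and is a valid input.
Furthermore, the value of $\omega$ under $\nu_1$ then exceeds every such value under $\nu_0$ by a factor of at least $1+\rho/3>(1+\eps)/(1-\eps)$, and so does the value of $T$.
Hence comparing the output of the algorithm with a fixed threshold identifies the law with probability at least $2/3-0.02$.

Suppose that the algorithm uses $s$ bits.
The players simulate it by passing its memory back and forth, and finally Bob announces the result of the comparison.
If the memory bound is exceeded on an invalid input, they send a fixed string instead.
This protocol has $r=2P$ messages and at most $2Ps$ bits.
We fix the random bits of the algorithm so that the advantage in distinguishing the two laws does not decrease.
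Then $\Pi_0$ and $\Pi_1$ have total variation distance at least $1/4$, and Pinsker's inequality gives $\KL{\Pi_1}{\Pi_0}\ge1/8$.
By Proposition~\ref{prop:comm},
\[
s=\Omega\Big(\frac{\log^{(2P+1)}(1/\beta)}{P\rho^2\beta}\Big).
\]
The theorem follows, since $1/\beta\ge m/(7\sqrt{T_0})$ and $1/\rho^2=\Omega(\min\{\eps^{-2},\sqrt{T_0}\})$.
\qed

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
If $c_1$ is large enough, the second summand in Theorem~\ref{thm:bits} is $O(m/(\eps^2\sqrt T\log n))$.
For $P\ge2\log^*n+2$, the iterated logarithm in the first summand equals $1$.
This gives the upper bound.
Both lower bounds follow from Theorem~\ref{thm:lower}, because $\eps^2\sqrt T\ge1$ and $m/\sqrt T$ tends to infinity with $m$.
\end{proof}

\end{document}
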